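\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Holomorphic sectional curvature and torus bundles]{Almost nonpositive holomorphic sectional curvature, torus bundles and abundance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Zhang proved that a compact K\"ahler manifold of almost nonpositive holomorphic sectional curvature has nef canonical bundle. We show that if the canonical bundle of such a manifold is semi-ample, then a finite \'etale cover is a flat principal torus bundle over a manifold with ample canonical bundle. By the abundance theorem announced in 2026, semi-ampleness is automatic. For semi-negative holomorphic sectional curvature we prove semi-ampleness directly, which settles a conjecture of Heier-Lu-Wong-Zheng without the minimal model program. We also find the optimal constants in Zhang's bounds for the nef threshold, and we construct almost nonpositively curved manifolds that carry no semi-negatively curved metric.
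\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$, and $H_\omega$ is the holomorphic sectional curvature of a K\"ahler metric $\omega$. By Wu-Yau \cite{WY}, Tosatti-Yang \cite{TY} and Diverio-Trapani \cite{DT}, $K_X$ is nef if $H_\omega\le0$, and ample if moreover $H_\omega<0$ at some point. See \cite{Ta,Wan} for recent Hermitian versions. Y. Zhang \cite{Zh} introduced a weaker hypothesis.

\begin{defn}[\cite{Zh}]\label{defn}
For a K\"ahler class $\alpha$, set $\mu_\alpha:=\inf_{\omega\in\alpha}\sup_XH_\omega$, where $\omega$ runs over K\"ahler metrics. Fix a K\"ahler metric $\omega_0$. The manifold $X$ is of \textbf{almost nonpositive holomorphic sectional curvature} if for every $\epsilon>0$ there is a K\"ahler class $\alpha$ such that $\epsilon[\omega_0]-\mu_\alpha\alpha$ is a K\"ahler class.
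\end{defn}

The main theorem of \cite{Zh} says that $K_X$ is then nef. It is also shown there that $X$ has no rational curves. Recall that for nef $K_X$ the numerical dimension $\nu(X)$ is the largest $j$ with $c_1(K_X)^j\ne0$, and that \emph{abundance} is the statement
\begin{equation}\label{abund}
\text{if $X$ is compact K\"ahler and $K_X$ is nef, then $K_X$ is semi-ample.}
\end{equation}
It is known for $n\le3$; see \cite{CHP,DO} and the references there. In 2026 a proof for projective manifolds of any dimension was announced in \cite[Theorem 1.1]{OA1}. The K\"ahler case is deduced in \cite{OA2} from logarithmic Iitaka subadditivity, which is announced in a companion preprint quoted in \cite{OA1}. We use these preprints only in Corollary \ref{cor}.

\subsection{Motivations}
Abundance provides the Iitaka fibration of $X$, but it does not tell us what the fibers are, how they vary, or how they degenerate. If $X$ is projective and $H_\omega\le0$, Heier-Lu-Wong-Zheng \cite{HLWZ}, building on \cite{HLW}, showed under abundance that a finite \'etale cover of $X$ is the product of an abelian variety and a manifold with ample canonical bundle. Their proof rests on the fact that the fibers are flat and totally geodesic for $\omega$. Definition \ref{defn} supplies no such metric, only a sequence of metrics which may degenerate. The following problems are raised in \cite[Remark 1.12, Discussion 7.3]{Zh}, where the first is treated for surfaces.

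\begin{ques}\label{ques}
What is the structure of a compact K\"ahler manifold of almost nonpositive holomorphic sectional curvature? Is there such a manifold with no K\"ahler metric of semi-negative holomorphic sectional curvature?
\end{ques}

\subsection{A structure theorem}
By a \emph{flat principal torus bundle} over $Y$ we mean a quotient $(\tilde Y\times T)/\pi_1(Y)$, where $\tilde Y$ is the universal cover, $T$ is a compact complex torus, and $\pi_1(Y)$ acts on $T$ by translations. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a compact K\"ahler manifold of almost nonpositive holomorphic sectional curvature, with $K_X$ semi-ample.
\begin{itemize}
\item[(1)] A finite \'etale cover $X'$ of $X$ is a flat principal torus bundle over a projective manifold $Y$ of dimension $\nu(X)$ with $K_Y$ ample.
\item[(2)] If $X$ is projective, one can take $X'=T\times Y$, and then $Y$ is of almost nonpositive holomorphic sectional curvature.
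\end{itemize}
\end{thm}

\begin{cor}\label{cor}
The following hold for $n\le3$, and for all $n$ by the abundance theorem \eqref{abund} as announced in \cite{OA1,OA2}.
\begin{itemize}
\item[(1)] Every compact K\"ahler $n$-fold of almost nonpositive holomorphic sectional curvature has the structure in Theorem \ref{main}(1). In particular, its canonical bundle is ample if its fundamental group is finite or one of its Chern numbers is nonzero.
\item[(2)] A projective $n$-fold is of almost nonpositive holomorphic sectional curvature if and only if a finite \'etale cover is $T\times Y$, where $T$ is an abelian variety, $K_Y$ is ample and $Y$ is of almost nonpositive holomorphic sectional curvature.
\end{itemize}
\end{cor}

\begin{rem}
Theorem \ref{main} does not follow from the absence of rational curves. For example, a non-isotrivial smooth family of abelian varieties over a compact curve of genus at least two has semi-ample canonical bundle and no rational curves, and the theorem excludes it.
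\end{rem}

\subsection{Abundance in the semi-negative case}
For $H_\omega\le0$, let $r_{\rm tf}$ be the maximum over $X$ of the codimension of the kernel of the curvature tensor. Conjecture 1.11 of \cite{HLWZ} predicts that $r_{\rm tf}$ equals the Kodaira dimension $\kappa(X)$, and that abundance holds when $X$ is projective. In the projective case this is reduced to \eqref{abund} in \cite{HLWZ}. For semi-negative \emph{bisectional} curvature it is due to Wu-Zheng \cite{WZ} and Liu \cite{Liu}. We give a direct proof in general, which does not use \eqref{abund}.

\begin{thm}\label{semineg}
Let $(X,\theta)$ be a compact K\"ahler manifold with $H_\theta\le0$. Then $K_X$ is semi-ample and $\kappa(X)=\nu(X)=r_{\rm tf}$. The cover $X'$ in Theorem \ref{main}(1) can be chosen so that $\theta$ is locally the product of a flat metric on $T$ and a metric on $Y$.
\end{thm}

\subsection{Optimal bounds for nef thresholds}
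Let $\nu_\alpha:=\inf\{s\mid 2\pi c_1(K_X)+s\alpha\text{ is nef}\}$. The quantitative form of Zhang's theorem \cite[Proposition 1.9]{Zh} reads $\nu_\alpha\le n\mu_\alpha$ if $\mu_\alpha\ge0$, and $\nu_\alpha\le\frac{n+1}{2n}\mu_\alpha$ if $\mu_\alpha<0$. A small change in the argument of \cite{WY,TY} gives the best constants.

\begin{thm}\label{threshold}
For every K\"ahler class $\alpha$ on $X$,
\[
\nu_\alpha\le\tfrac{n+1}{2}\,\mu_\alpha\quad\text{if }\mu_\alpha\ge0,
\qquad
\nu_\alpha\le\mu_\alpha\quad\text{if }\mu_\alpha\le0.
\]
Both constants are optimal in every dimension.
\end{thm}

\subsection{An example}
The second part of Question \ref{ques} has a positive answer, so Theorem \ref{main} cannot be reduced to the semi-negative case.

\begin{thm}\label{example}
For every $n\ge2$ there is a projective $n$-fold with ample canonical bundle which has a K\"ahler class $\alpha$ with $\mu_\alpha=0$, but no K\"ahler metric with $H\le0$ in any class.
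\end{thm}

\subsection{Organization}
Section \ref{pre} contains an $\epsilon$-regularity lemma, which turns Definition \ref{defn} into pointwise estimates, and a proposition on torus actions. Theorems \ref{threshold}, \ref{main}, \ref{semineg} and \ref{example} are proved in Sections \ref{sec.thr}, \ref{sec.main}, \ref{sec.semi} and \ref{sec.ex}, in this order. Section \ref{sec.rem} lists what is left open.

\section{Preliminaries}\label{pre}

We write $\omega=\sqrt{-1}g_{a\bar b}dz^a\wedge d\bar z^b$, $\Delta_\omega=g^{\bar ba}\partial_a\partial_{\bar b}$, $\Ric(\omega)=-\ddb\log\det g$ and $H_\omega(\xi)=R^\omega(\xi,\bar\xi,\xi,\bar\xi)/|\xi|^4$. The symbol $\avg$ denotes an average.

\begin{lem}\label{reform}
$X$ is of almost nonpositive holomorphic sectional curvature if and only if there are K\"ahler metrics $\theta_i$ with
\begin{equation}\label{seq}
H_{\theta_i}\le1,\qquad[\theta_i]\to0.
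\end{equation}
This property passes to compact submanifolds and to products. It is invariant, in both directions, under finite \'etale covers.
\end{lem}

\begin{proof}
If $\mu_\alpha\le0$ for some $\alpha$, take $\omega_i\in\alpha$ with $H_{\omega_i}\le1/i$ and put $\theta_i=\omega_i/i$. Otherwise Definition \ref{defn} gives $\alpha_i$ with $\mu_{\alpha_i}>0$ and $\mu_{\alpha_i}\alpha_i\to0$. Take $\omega_i\in\alpha_i$ with $H_{\omega_i}\le2\mu_{\alpha_i}$ and put $\theta_i=2\mu_{\alpha_i}\omega_i$. The converse holds because $\mu_{[\theta_i]}\le1$.

The bound $H\le1$ is preserved by restriction, by products and by \'etale pull-back. Restricting a product to the diagonal shows that it is preserved by sums. To descend \eqref{seq}, pass to a Galois cover and add up the translates of $\theta_i$.
\end{proof}

Let $\omega$ and $\theta=\sqrt{-1}h_{a\bar b}dz^a\wedge d\bar z^b$ be two K\"ahler metrics, and let $\Psi^c_{ab}=\Gamma(\omega)^c_{ab}-\Gamma(\theta)^c_{ab}$. Put
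\[
|\Psi|^2=g^{\bar pa}g^{\bar qb}h_{c\bar d}\Psi^c_{ab}\overline{\Psi^d_{pq}},
\qquad
\mathcal R=g^{\bar ba}g^{\bar dc}R^\theta_{a\bar bc\bar d}.
\]
We shall use the Chern-Lu formula and Royden's inequality \cite[p.~552]{Ro}:
\begin{gather}
\Delta_\omega\tr_\omega\theta=\langle\Ric(\omega),\theta\rangle_\omega+|\Psi|^2-\mathcal R,\label{CL}\\
\mathcal R\le\tfrac\mu2\left((\tr_\omega\theta)^2+|\theta|_\omega^2\right)\quad\text{if }H_\theta\le\mu,\ \mu\in\mathbb R.\label{Roy}
\end{gather}
We also recall Berger's formula: the scalar curvature is a positive multiple of the average of $H$. Hence a K\"ahler metric with $H\le0$ and zero scalar curvature is flat.

The next lemma adapts the usual $\epsilon$-regularity argument for harmonic maps \cite{Sc}.

\begin{lem}\label{eps}
There are $\delta,C>0$, depending only on $m$, with the following property. Let $\theta$ be a K\"ahler metric on the ball $B(0,r)\subset\C^m$ with $H_\theta\le1$, and let $u$ be its Euclidean trace. If $r^2\avg_{B(0,r)}u\le\delta$, then $u(0)\le C\avg_{B(0,r)}u$.
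\end{lem}

\begin{proof}
After a dilation, $r=1$. Put $E=\int_{B(0,1)}u$. By \eqref{CL} and \eqref{Roy}, $\Delta u\ge-u^2$. Since $\theta$ is closed and positive, Lelong's monotonicity formula gives $\int_{B(x,\rho)}u\le CE\rho^{2m-2}$ for $|x|,\rho\le\frac12$.

Let $x_0$ maximize $(\frac12-|x|)^2u(x)$ on $\{|x|\le\frac12\}$, and put $e=u(x_0)$ and $d=\frac12(\frac12-|x_0|)$. On $B(x_0,d)$ we have $u\le4e$, so $\Delta u\ge-4eu$. If $\rho\le d$ and $\rho^2e\le1$, the mean value inequality yields
\[
\rho^2e\le C\rho^{2-2m}\int_{B(x_0,\rho)}u\le CE.
\]
If $d^2e\ge1$, the choice $\rho=e^{-1/2}$ gives $1\le CE$, which is false for small $\delta$. So we may take $\rho=d$, and $u(0)\le16d^2e\le CE$.
\end{proof}

\begin{lem}\label{point}
\begin{itemize}
\item[(1)] Let $\theta_i$ satisfy \eqref{seq} and put $a_i=\int_X\theta_i\wedge\omega_0^{n-1}$. Then $\theta_i\le Ca_i\omega_0$ for large $i$, with $C$ independent of $i$.
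\item[(2)] Let $\theta$ be a K\"ahler metric on a $k$-dimensional torus $T$ with $H_\theta\le1$, and let $\bar\theta$ be its average under translations, i.e.\ the flat metric in $[\theta]$. There are $\delta_k,C_k>0$, depending only on $k$, such that $\theta\le C_k\bar\theta$ whenever $\operatorname{diam}(T,\bar\theta)\le\delta_k$.
\end{itemize}
\end{lem}

\begin{proof}
For (1), apply Lemma \ref{eps} in coordinate balls of a fixed size. For (2), lift to $\C^k$ with the Euclidean metric $\bar\theta$, and let $D$ be the diameter. The function $u=\tr_{\bar\theta}\theta$ has average $k$ on each Voronoi cell of the lattice. The cells meeting $B(x,D)$ lie in $B(x,3D)$, so $\avg_{B(x,D)}u\le3^{2k}k$. Now apply Lemma \ref{eps} with $r=D$.
\end{proof}

Theorems \ref{main} and \ref{semineg} will both be reduced to the following statement. Its proof combines standard arguments on torus actions (compare \cite{Fu}) with a theorem of Kawamata.

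\begin{prop}\label{action}
Assume that $K_X$ is nef and that $X$ has no rational curves. Suppose that a complex torus $T=\C^k/\Lambda$ with $k=n-\nu(X)$ acts holomorphically on $X$, with an orbit of dimension $k$. Then $K_X$ is semi-ample, and a finite \'etale cover $X'$ is a flat principal $T$-bundle over a projective manifold $Y$ with $K_Y$ ample. The horizontal leaves can be taken orthogonal to the orbits for any given $T$-invariant K\"ahler metric. If $X$ is projective, one can instead take $X'=T\times Y$.
\end{prop}

\begin{proof}
Let $\omega$ be a $T$-invariant K\"ahler metric, and let $\xi_\zeta$ be the holomorphic vector field given by $\zeta\in\C^k$. By invariance, the $(1,0)$-form $\langle\,\cdot\,,\xi_\zeta\rangle_\omega$ is closed, hence holomorphic. So the functions $\langle\xi_{\zeta'},\xi_\zeta\rangle_\omega$ are constant. They form a positive definite Hermitian form on $\C^k$, because there is an orbit of dimension $k$. Thus all stabilizers are finite, and there is a closed holomorphic $\C^k$-valued $1$-form $\beta$ with $\beta(\xi_\zeta)=\zeta$ whose kernel is orthogonal to the orbits.

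Integrating $\beta$ shows that the orbit map embeds $\Lambda$ into $L=H_1(X,\mathbb Z)/\text{torsion}$. Choose $L'\subset L$ of finite index, containing $\Lambda$, with $L'/\Lambda$ torsion-free. The action lifts to the corresponding cover $X'$, and there it is free. Indeed, suppose that $\zeta\in\C^k$ fixes $x\in X'$. A multiple of $\zeta$ lies in $\Lambda$, so a multiple of the class $c\in L'$ of the loop $s\mapsto(s\zeta)\cdot x$ lies in $\Lambda$. Hence $c\in\Lambda$ and $\zeta=\int_c\beta\in\Lambda$.

So $\pi:X'\to Y=X'/T$ is a principal bundle with flat holomorphic connection $\beta$, and $K_{X'}=\pi^*K_Y$. Averaging forms over $T$ and restricting them to horizontal leaves, we see that $Y$ is K\"ahler and $K_Y$ is nef. As $\dim Y=\nu(X)$, the top power of $c_1(K_Y)$ is nonzero. So $K_Y$ is big \cite[Theorem 0.5]{DP} and $Y$ is projective. A rational curve in $Y$ would lift to $X'$, since a flat bundle over $\mathbb P^1$ is trivial. A projective manifold of general type without rational curves has ample canonical bundle (\cite[Theorem 2]{Ka}; see \cite[Lemma 5]{WY}). Thus $K_Y$ is ample and $K_{X'}$ is semi-ample. Taking norms of sections shows that $K_X$ is semi-ample.

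Finally let $X$ be projective. The homomorphism $T\to\operatorname{Alb}(X')$ has finite kernel. Poincar\'e reducibility gives an equivariant map $q$ from $X'$ to a torus isogenous to $T$. If $Y'$ is a component of a fiber of $q$, then $T\times Y'\to X'$ and $Y'\to Y$ are finite \'etale.
\end{proof}

\section{Nef thresholds}\label{sec.thr}

\begin{proof}[Proof of Theorem \ref{threshold}]
Let $\theta\in\alpha$ satisfy $H_\theta\le\mu$. Put $c=\frac{n+1}2\mu$ if $\mu\ge0$, and $c=\mu$ if $\mu\le0$. It suffices to show $\nu_\alpha\le c$. For $t>\max(\nu_\alpha,c)$ the class $2\pi c_1(K_X)+t\alpha$ is K\"ahler, so by the Aubin-Yau theorem \cite{Y} it contains a K\"ahler solution of Wu-Yau's equation
\begin{equation}\label{WY}
\Ric(\omega_t)=-\omega_t+t\theta.
\end{equation}
Let $u=\tr_{\omega_t}\theta$. Since $|\theta|^2_{\omega_t}\le u^2\le n|\theta|^2_{\omega_t}$, inequality \eqref{Roy} gives $\mathcal R\le c|\theta|^2_{\omega_t}$ for either sign of $\mu$. By \eqref{CL},
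\[
\Delta_{\omega_t}u\ge-u+(t-c)|\theta|^2_{\omega_t}\ge-u+\frac{t-c}{n}u^2,
\]
and the maximum principle yields
\begin{equation}\label{trace}
\tr_{\omega_t}\theta\le\frac n{t-c}.
\end{equation}
Thus $\omega_t\ge\frac{t-c}n\theta$, and so $\nu_\alpha\le t-\frac{t-c}n$. If $\nu_\alpha>c$, letting $t\downarrow\nu_\alpha$ gives a contradiction.

On $\mathbb P^n$, a metric with $H\equiv\mu$ has Ricci form $\frac{n+1}2\mu\omega$, so the first inequality is an equality. The second is an equality on curves of genus at least two. For $n\ge2$, take the product of a compact curve with $H\equiv-1$ and a compact $(n-1)$-fold with $H\le-N$. The product metric has $H\le-N/(N+1)$, while restriction to the curve gives $\nu_\alpha\ge-1$. Hence $\nu_\alpha\ge(1+\frac1N)\mu_\alpha$, and $N$ can be arbitrarily large.
\end{proof}

Applied to \eqref{seq}, this recovers the nefness of $K_X$. The absence of rational curves is also visible from \eqref{seq}: by Gauss-Bonnet, a rational curve would have $\theta_i$-area at least $4\pi$.

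\section{The structure theorem}\label{sec.main}

We show in turn that the smooth fibers of the Iitaka fibration are covered by tori, that these tori do not vary, and that their translations extend across the singular fibers.

\begin{prop}\label{flat}
A compact K\"ahler manifold $F$ of almost nonpositive holomorphic sectional curvature with $c_1(F)=0$ in $H^2(F,\mathbb R)$ is a finite \'etale quotient of a torus.
\end{prop}

\begin{proof}
By the Beauville-Bogomolov decomposition \cite{Be}, a finite \'etale cover of $F$ is the product of a torus and of non-flat Ricci-flat compact K\"ahler manifolds with irreducible holonomy. Suppose that there is such a factor $(Z,\omega)$, of dimension $m$. By Lemma \ref{reform} it has a sequence \eqref{seq}. Put $b_i=\frac1m\avg_Z\tr_\omega\theta_i$ and $\eta_i=\theta_i/b_i$. Then $H_{\eta_i}\le b_i\to0$, and $\eta_i\le C\omega$ by Lemma \ref{point}(1).

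Integrating \eqref{CL} for the pair $(\omega,\eta_i)$ and using \eqref{Roy}, we get $\int_Z|\Psi_i|^2\omega^m\to0$. Let $\nabla$ be the connection of $\omega$. Since $\nabla_a(\eta_i)_{b\bar d}=-(\Psi_i)^c_{ab}(\eta_i)_{c\bar d}$, it follows that $\nabla\eta_i\to0$ in $L^2$. So a subsequence of $\eta_i$ converges in $L^2$ to a parallel form of trace $m$, which equals $\omega$ by irreducibility.

For any K\"ahler metric $\eta$ we have
\[
R^\eta_{a\bar bc\bar d}=\eta_{p\bar d}\,R^\omega_{a\bar bc}{}^p-\nabla_{\bar b}\nabla_a\eta_{c\bar d}+\eta_{p\bar q}\Psi^p_{ac}\overline{\Psi^q_{bd}}.
\]
Take $\eta=\eta_i$, evaluate on $(\xi,\bar\xi,\xi,\bar\xi)$ for a smooth $(1,0)$-vector field $\xi$, and integrate. The last term tends to zero, and so does the middle one, after an integration by parts. Hence $\int_ZR^\omega(\xi,\bar\xi,\xi,\bar\xi)\,\omega^m\le0$ for all $\xi$, i.e.\ $H_\omega\le0$. Since $\omega$ is Ricci-flat, it is flat, a contradiction.
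\end{proof}

From now on $X$ is as in Theorem \ref{main}, and $\theta_i$, $a_i$ are as in Lemma \ref{point}(1). Let $f:X\to B$ be the Iitaka fibration. It has connected fibers, $\dim B=\nu(X)$, and a multiple of $K_X$ is pulled back from $B$. Put $k=n-\nu(X)$. If $k=0$, Proposition \ref{action} applies with the trivial torus, so we assume $k\ge1$. Let $B^\circ$ be a dense Zariski open subset of $B_{\rm reg}$ over which $f$ is a submersion, and let $X^\circ=f^{-1}(B^\circ)$.

By Proposition \ref{flat}, each fiber $F$ over $B^\circ$ is covered by a torus. We always use the cover given by the translation subgroup $\Lambda$ of the Bieberbach group $\pi_1(F)$. This is the unique maximal abelian normal subgroup, so it is locally constant in families. Over a small polydisc $U\subset B^\circ$, these covers form a finite \'etale cover $M\to f^{-1}(U)$ which is a smooth family of tori. Choosing a local section, we write
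\[
M=(\C^k\times U)/\mathbb Z^{2k},
\]
where the $j$-th generator acts by $(z,b)\mapsto(z+p_j(b),b)$ with $p_j$ holomorphic. After reordering the generators, shrinking $U$ and changing $z$ linearly, $p_1,\dots,p_k$ are the standard basis of $\C^k$.

\begin{prop}\label{iso}
All the periods $p_j$ are constant. Thus $M$ is the product of a torus and $U$.
\end{prop}

\begin{proof}
Fix a point of $U$ and a coordinate $b_1$, and write $p_j'=\partial p_j/\partial b_1$. Define real functions $x_j$ by $z=\sum_jx_jp_j(b)$. The smooth $(1,0)$-vector field
\[
w=\frac{\partial}{\partial b_1}+\sum_jx_j\,p_j'(b)\cdot\frac\partial{\partial z}
\]
descends to $M$. On the torus $M_0$ over the chosen point, $\sum_jx_jp_j'=Lz+Sz$, where $L$ is a linear and $S$ an antilinear endomorphism of $\C^k$. The map $S$ represents the Kodaira-Spencer class. It suffices to prove $S=0$. Indeed, then $p_j'=Lp_j$ for all $j$, and $L=0$ because $p_1,\dots,p_k$ are constant.

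Pull $\theta_i$ back to $M$. Let $\langle\,,\rangle$ and $\nabla$ be its Hermitian product and its connection on $M$, and let $\bar\theta_i$ be the flat metric in the class of $\theta_i|_{M_0}$. All averages below are over $M_0$, for the Haar measure. By Lemma \ref{point}, for large $i$ we have on $M_0$
\begin{equation}\label{bounds}
|w|^2\le Ca_i,\qquad\theta_i|_{M_0}\le C_k\bar\theta_i.
\end{equation}
Regard $\xi,\zeta\in\C^k$ as constant vertical vector fields. They are holomorphic, so
\[
\xi\bar\xi\,|\xi|^2=|\nabla_\xi\xi|^2-R^{\theta_i}(\xi,\bar\xi,\xi,\bar\xi)\ge|\nabla_\xi\xi|^2-|\xi|^4.
\]
The left side has average zero. By \eqref{bounds},
\begin{equation}\label{second}
\avg|\nabla_\xi\xi|^2\le C_k^2|\xi|^4_{\bar\theta_i}.
\end{equation}
Next, $\nabla_{\bar\zeta}w=S\zeta$ along $M_0$, so $\zeta\langle\xi,w\rangle=\langle\nabla_\zeta\xi,w\rangle+\langle\xi,S\zeta\rangle$. Averaging gives
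\[
Q_i(\xi,\zeta):=\langle\xi,S\zeta\rangle_{\bar\theta_i}=-\avg\langle\nabla_\zeta\xi,w\rangle.
\]
The complex bilinear form $Q_i$ is symmetric, because $\nabla_\zeta\xi=\nabla_\xi\zeta$. By \eqref{bounds} and \eqref{second}, $|Q_i(\xi,\xi)|\le C\sqrt{a_i}\,|\xi|^2_{\bar\theta_i}$. By polarization, the operator norm of $S$ for $\bar\theta_i$ is at most $C\sqrt{a_i}$.

The metrics $\bar\theta_i$ may degenerate, so we pass to a quantity which does not depend on them. Symmetry gives $\langle\xi,S^2\xi\rangle_{\bar\theta_i}=|S\xi|^2_{\bar\theta_i}$. Summing over a $\bar\theta_i$-unitary basis $e_a$, we obtain
\[
\tr(S^2)=\sum_a|Se_a|^2_{\bar\theta_i}\le Ca_i.
\]
The trace of the linear map $S^2$ is independent of $i$, so it vanishes, and $S=0$.
\end{proof}

\begin{prop}\label{extend}
A $k$-dimensional complex torus acts holomorphically on a finite \'etale cover of $X$, with an orbit of dimension $k$.
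\end{prop}

\begin{proof}
Fix $x_0\in X^\circ$, and let $g_0:(T,0)\to(X,x_0)$ be the torus covering the fiber through $x_0$. By Proposition \ref{iso}, $g_0$ has a unique continuation along any path in $X^\circ$ from $x_0$ to $x$, through holomorphic coverings $g$ of fibers by $T$ such that $g(0)$ follows the path. Let $\mathcal G$ be the set of maps so obtained. They are all homotopic, and $\mathcal G$ is stable under $g\mapsto g(\tau+\cdot)$ for $\tau\in T$. The monodromy is a homomorphism $\pi_1(X^\circ)\to\operatorname{Aut}(T,0)$. Its image fixes the K\"ahler class $g_0^*[\omega_0]$, so it is finite.

The class $g^*[\theta_i]$ does not depend on $g\in\mathcal G$, and it tends to zero. Fix one large $i$. Lemma \ref{point}(2) bounds all the metrics $g^*\theta_i$ by a single flat metric on $T$. As $\theta_i$ is now a fixed metric on $X$, \emph{the family $\mathcal G$ is uniformly Lipschitz}. Consequently, for $\zeta\in\C^k$ the formula $\xi_\zeta(g(0))=dg_0'(\zeta)$, where $dg_0'$ denotes the differential of $g$ at $0$, defines a \emph{bounded} multivalued holomorphic vector field on $X^\circ$.

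\textbf{Claim:} the monodromy around each divisorial component $D$ of $X\setminus X^\circ$ is trivial.

Near a general point $x\in D$, choose coordinates in which $X\setminus X^\circ=\{z_1=0\}$. Suppose that the local monodromy is nontrivial. Choose a basis $\zeta_1,\dots,\zeta_k$ of eigenvectors such that the eigenvalue of $\zeta_1$ is not $1$. Then $\xi_{\zeta_1}=z_1^s\xi'$, where $0<s<1$ and $\xi'$ is single-valued. Since $|\xi'|\le C|z_1|^{-s}$, the field $\xi'$ extends holomorphically across $D$. So the single-valued function $J=|\xi_{\zeta_1}\wedge\dots\wedge\xi_{\zeta_k}|^2_{\omega_0}$ tends to zero along $D$ near $x$.

Take $g_j\in\mathcal G$ with $g_j(0)\to x$. A subsequence converges smoothly to a holomorphic map $g:T\to X$ with $g(0)=x$. The map $f\circ g$ is constant, so $g(T)\subset X\setminus X^\circ$, and $g$ sends a neighborhood of $0$ into $D$. The form $g_j^*\omega_0^k$ is $J\circ g_j$ times a fixed invariant volume form. Hence $g^*\omega_0^k$ vanishes near $0$. So $g$ has rank less than $k$ on an open set, and therefore everywhere. This contradicts $\int_Tg^*\omega_0^k=\int_Tg_0^*\omega_0^k>0$, and the Claim follows.

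By the Claim, the monodromy factors through $\pi_1(X)$, so it is trivialized by a finite \'etale cover $X_1\to X$. On $X_1$ the fields $\xi_\zeta$ are single-valued and bounded outside an analytic subset. They extend holomorphically, commute, and generate an action of $\C^k$. For $\gamma$ in the lattice of $T$, the continuation of $g\in\mathcal G$ along the loop $s\mapsto g(s\gamma)$ is $g(s\gamma+\cdot)$, which returns to $g$. So this loop lifts to a loop in $X_1$. Thus the lattice acts trivially on a dense open subset, hence on $X_1$, and we obtain the required action of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The cover in Proposition \ref{extend} has nef canonical bundle, numerical dimension $n-k$ and no rational curves. So Proposition \ref{action} applies to it. If $X'=T\times Y$, then $Y$ is of almost nonpositive holomorphic sectional curvature by Lemma \ref{reform}.
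\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $K_X$ is nef, \eqref{abund} allows us to apply Theorem \ref{main}. If $K_X$ is not ample, then $k\ge1$. In that case $b_1(X')\ge2k$, and all Chern numbers vanish because $T_{X'}=\mathcal O^{\oplus k}\oplus\pi^*T_Y$. The converse in (2) follows from Lemma \ref{reform}.
\end{proof}

\section{Abundance in the semi-negative case}\label{sec.semi}

In this section $H_\theta\le0$, so $K_X$ is nef. Put $k=n-\nu(X)$ and $\rho=-\Ric(\theta)$. Then
\[
v(t):=\int_X(\rho+t\theta)^n=c_0t^k(1+O(t))\quad\text{as }t\to0,\qquad c_0>0.
\]
For $0<t\le1$, write the solution of \eqref{WY} as
\[
\omega_t=\rho+t\theta+\ddb\varphi_t,\qquad dm_t:=\frac{\omega_t^n}{v(t)}=e^{\varphi_t}\theta^n.
\]
Each $m_t$ is a probability measure and each $\varphi_t$ is $C\theta$-plurisubharmonic. As in \cite{DT}, the compactness properties of such functions give
\begin{equation}\label{phi}
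|\sup\nolimits_X\varphi_t|\le C,\qquad\|\varphi_t\|_{W^{1,1}}\le C.
\end{equation}
Let $A_t=t\,\omega_t^{-1}\theta$. This is a positive endomorphism of $T_X$, self-adjoint for both metrics, and $\tr A_t\le n$ by \eqref{trace}. We first show that a limit of $A_t$ detects a flat de Rham factor of $\theta$.

\begin{prop}\label{split}
Along a sequence $t\to0$, $A_t$ converges in $L^1(\theta^n)$ to the $\theta$-orthogonal projection $P$ onto a parallel subbundle $V\subset T_X$ of rank $k$, on which the curvature vanishes. Moreover, $\rho$ is positive definite on $W:=V^\perp$ at some point.
\end{prop}

\begin{proof}
For each $s>0$,
\begin{equation}\label{det}
\int_X\det(1+sA_t)\,dm_t=\frac{v(t+st)}{v(t)}\longrightarrow(1+s)^k.
\end{equation}
So the elementary symmetric functions of the eigenvalues satisfy $\int_X\sigma_j(A_t)\,dm_t\to\binom kj$. Multiplying \eqref{CL} by $t$ gives
\[
\Delta_{\omega_t}\sigma_1=-\sigma_1+(\sigma_1^2-2\sigma_2)+t|\Psi|^2-t\mathcal R.
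\]
We integrate and use $\int\sigma_1^2\,dm_t\ge(\int\sigma_1\,dm_t)^2$. Since $\mathcal R\le0$, we get
\begin{equation}\label{small}
\limsup_{t\to0}\int_X\left(t|\Psi|^2+t|\mathcal R|\right)dm_t\le k-k^2+k(k-1)=0.
\end{equation}

Let $\nabla$ be the connection of $\theta$, so that $\nabla_a(A_t)^c_d=-\Psi^c_{ab}(A_t)^b_d$. In a $\theta$-unitary frame in which $\omega_t$ has eigenvalues $\lambda_a$,
\[
|\nabla^{1,0}A_t|^2_\theta=\sum_{a,b,c}\frac{t^2}{\lambda_b^2}|\Psi^c_{ab}|^2\le n\,(\tr_\theta\omega_t)\,t|\Psi|^2.
\]
The $(0,1)$-derivative has the same norm, as $A_t$ is self-adjoint. The integral $\int_X(\tr_\theta\omega_t)\,\theta^n$ is cohomological, hence bounded. By \eqref{small} and Cauchy-Schwarz,
\[
\delta(t):=\int_Xe^{\varphi_t/2}|\nabla A_t|_\theta\,\theta^n\longrightarrow0.
\]
To remove the weight, let $N\ge1$ and $\chi=\min\{1,\max\{0,2+\varphi_t/N\}\}$. By \eqref{phi},
\[
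\|A_t-\chi A_t\|_{L^1}\le C/N,\qquad\|\nabla(\chi A_t)\|_{L^1}\le e^N\delta(t)+C/N.
\]
Let $N=N(t)$ tend to infinity so slowly that $e^N\delta(t)\to0$. By Rellich's theorem, along a sequence $t\to0$, $A_t$ converges in $L^1$ and almost everywhere to a parallel self-adjoint endomorphism $P$. We may also assume that $\varphi_t\to\varphi\in L^1$ almost everywhere.

The eigenvalues of $P$ are constant. By dominated convergence in \eqref{det}, $\det(1+sP)=(1+s)^k$. So $P$ is the orthogonal projection onto a parallel subbundle $V$ of rank $k$. The bounded functions $t^2\mathcal R$ converge almost everywhere to the scalar curvature $s_V\le0$ of the local de Rham factor tangent to $V$. By \eqref{small}, $\int_Xs_Ve^\varphi\theta^n=0$. Hence $s_V=0$, and this factor is flat.

In particular $\rho(V,\cdot)=0$. At a maximum point of $\varphi_t$ we have $\rho+t\theta\ge\omega_t>0$, so there
\[
t^k\det\nolimits_\theta\big((\rho+t\theta)|_W\big)\ge v(t)\,e^{\sup\varphi_t}\ge C^{-1}t^k.
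\]
At a limit of these points, $\rho|_W$ is semi-positive with positive determinant.
\end{proof}

By the de Rham theorem, the universal cover of $(X,\theta)$ is a K\"ahler product $\C^k\times Z$. The group $\Gamma=\pi_1(X)$ is a discrete subgroup of $(U(k)\ltimes\C^k)\times I(Z)$, where $I(Z)$ is the Lie group of holomorphic isometries of $Z$. The idea of using an abelian normal subgroup in the next proof comes from Nadel \cite{Na} and Wu-Zheng \cite{WZ}. Here $\Ric(\theta)$ has no sign, and the metrics $\omega_t$ take its place.

\begin{prop}\label{discrete}
The image of $\Gamma$ in $I(Z)$ is discrete.
\end{prop}

\begin{proof}
Let $G$ be the closure of the image. Auslander's theorem \cite[Theorem 8.24]{Ra} says that if $R$ is a closed connected solvable normal subgroup of a Lie group $\mathsf G$, and $\Gamma\subset\mathsf G$ is discrete, then the closure of the image of $\Gamma$ in $\mathsf G/R$ has solvable identity component. Taking $R=\C^k$ and using the compactness of $U(k)$, we see that the Lie algebra of $G$ is solvable. Suppose that it is nonzero, and let $\mathfrak a$ be the last nonzero term of its derived series. This is a $\Gamma$-invariant abelian algebra of Killing fields. Write a real basis of $\mathfrak a$ as $\xi_a+\bar\xi_a$, $1\le a\le r$, with $\xi_a$ holomorphic.

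\textbf{Claim:} $\sigma:=\xi_1\wedge\dots\wedge\xi_r$ is not identically zero.

Among the points of $Z$ where $\rho>0$, choose $z$ at which the subspace $\mathfrak a(z)=\{K(z)\mid K\in\mathfrak a\}$ has maximal dimension. Suppose that $K\in\mathfrak a$ vanishes at $z$. The skew endomorphism $\nabla K(z)$ kills $\mathfrak a(z)$, because $\mathfrak a$ is abelian. Its image lies in $\mathfrak a(z)$, because the subspaces $\mathfrak a(\cdot)$ have constant dimension near $z$. So $\nabla K(z)=0$, and $K=0$. Thus $\xi_1(z),\dots,\xi_r(z)$ are independent over $\mathbb R$.

Let $\rho_{a\bar b}$ be the Hermitian form $\rho$ evaluated on $\xi_a,\xi_b$. Since $\xi_a$ is holomorphic, $\rho_{a\bar b}=\bar\xi_b(\dv\xi_a)$. The function $\dv\xi_a$ is purely imaginary and is annihilated by $\xi_b+\bar\xi_b$. It follows that $\rho_{a\bar b}$ is real. At $z$, the matrix $(\rho_{a\bar b})$ is therefore real symmetric and positive on nonzero real vectors, hence nonsingular. This proves the Claim.

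The group $\Gamma$ multiplies $\sigma$ by a character. So $\sigma$ is a nonzero holomorphic section of $\bigwedge^rW\otimes L$ on $X$, where $L$ is a flat line bundle. By the $\partial\bar\partial$-lemma, $L$ has a Hermitian metric of zero curvature. Where $\sigma\ne0$, let $e_1,\dots,e_r$ be an $\omega_t$-orthonormal basis of the span of the $\xi_a$. The Bochner formula and \eqref{WY} give
\[
\Delta_{\omega_t}\log|\sigma|^2_{\omega_t}\ge-\sum_a\Ric(\omega_t)(e_a,\bar e_a)=r-\sum_at|e_a|^2_\theta.
\]
For $e\in W$, Cauchy-Schwarz gives $t|e|_\theta^4\le|e|^2_{\omega_t}\langle A_te,e\rangle_\theta$, and $\langle A_te,e\rangle_\theta=\langle(A_t-P)e,e\rangle_\theta$. Hence $t|e_a|^2_\theta\le|A_t-P|_\theta$. As $\log|\sigma|^2$ is quasi-plurisubharmonic, the resulting inequality holds on all of $X$ in the sense of measures. Integrating it, we find
\[
1\le\int_X|A_t-P|_\theta\,dm_t\le C\|A_t-P\|_{L^1(\theta^n)},
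\]
which contradicts Proposition \ref{split}. So $G$ is discrete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semineg}]
By Proposition \ref{discrete}, $\Gamma$ acts on $Z$ through a properly discontinuous group. So the image of $\C^k\times\{z\}$ in $X$ is closed, and the kernel of $\Gamma\to I(Z)$ acts cocompactly on $\C^k$. By Bieberbach's theorem, the translations in this kernel form a lattice $\Lambda$. The unitary linear parts of the elements of $\Gamma$ preserve $\Lambda$, so they form a finite group. Let $X_1\to X$ be the finite cover on which they are trivial. The torus $T=\C^k/\Lambda$ acts on $X_1$, preserving $\theta$, with orbits tangent to $V$.

Proposition \ref{action} now gives the semi-ampleness of $K_X$ and the flat bundle $X'\to Y$, with horizontal leaves tangent to $W$. Hence $\theta$ is locally a product and $\kappa(X)=\nu(X)$. The kernel of the curvature tensor contains $V$ everywhere, and equals $V$ where $\rho|_W>0$. So $r_{\rm tf}=n-k=\nu(X)$.
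\end{proof}

\section{An example}\label{sec.ex}

\begin{prop}\label{double}
Let $A$ be an abelian variety with a flat metric $\omega_A$, let $L$ be a line bundle on $A$, and let $s\in H^0(A,L^2)$ have smooth nonempty zero divisor. On the double cover $\pi:S=\{y^2=s\}\to A$, the class $\alpha=\pi^*[\omega_A]$ is K\"ahler and $\mu_\alpha\le0$.
\end{prop}

\begin{proof}
Fix a Hermitian metric on $L$. The form $\Theta=\omega_A+\ddb|y|^2$ is K\"ahler near the zero section of $L$. For small $\epsilon>0$, its restriction to $S_\epsilon=\{y^2=\epsilon s\}\cong S$ is a K\"ahler metric $\omega_\epsilon\in\alpha$. We show that $H_{\omega_\epsilon}\le C\epsilon$.

Work in finitely many relatively compact trivializing charts $(x,y)$. Let $\xi=(a,b)$ be a unit tangent vector to $S_\epsilon$, with $b$ its $y$-component. On $S_\epsilon$ we have $|y|^2\le C\epsilon$. The map $y\mapsto-y$ is a holomorphic isometry of $\Theta$, and its fixed locus, the zero section, is totally geodesic and flat. So $R^\Theta(\xi,\bar\xi,\xi,\bar\xi)$ is even in $(y,b)$ and vanishes at $y=b=0$, while the Christoffel term $\Gamma^y(\xi,\xi)$ is odd in $(y,b)$. Therefore
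\[
R^\Theta(\xi,\bar\xi,\xi,\bar\xi)\le C(\epsilon+|b|^2),\qquad|\Gamma^y(\xi,\xi)|\le C(\sqrt\epsilon+|b|).
\]
The defining function $\Phi=y^2-\epsilon s(x)$ thus satisfies
\[
|d\Phi|^2\le C\epsilon,\qquad\nabla^2\Phi(\xi,\xi)=2b^2+O(\epsilon+\sqrt\epsilon|b|).
\]
The Gauss equation reads
\[
H_{\omega_\epsilon}(\xi)=R^\Theta(\xi,\bar\xi,\xi,\bar\xi)-\frac{|\nabla^2\Phi(\xi,\xi)|^2}{|d\Phi|^2}.
\]
Fix a large constant $N$. If $|b|^2\le N\epsilon$, then $H_{\omega_\epsilon}(\xi)\le C(1+N)\epsilon$. If $|b|^2\ge N\epsilon$, then $|\nabla^2\Phi(\xi,\xi)|\ge|b|^2$, and $H_{\omega_\epsilon}(\xi)\le(2C-N/C)|b|^2\le0$.
\end{proof}

To exclude $H\le0$, we use the equality case of Demailly's genus inequality for singular curves \cite{De}.

\begin{proof}[Proof of Theorem \ref{example}]
Let $A=E\times E'$ be a product of elliptic curves, and let $L=\mathcal O(3p)\boxtimes M$, where $p\in E$ and $\deg M\ge2$. Choose $\sigma\in H^0(E,\mathcal O(2p))$ with two simple zeros. Consider the sections of $L^2$ whose restriction to $E_0=E\times\{0\}$ is a multiple of $\sigma^3$. They include $\sigma^3\otimes\tau$ for all $\tau\in H^0(M^2)$, and $s'\otimes\tau$ for all $s'\in H^0(\mathcal O(6p))$ and all $\tau$ vanishing at $0$. So this linear system has only two base points, the zeros of $\sigma$ on $E_0$, and some member is smooth at both. By Bertini's theorem there is $s$ with smooth zero divisor and $s|_{E_0}=\sigma^3$. Let $S$ and $\alpha$ be as in Proposition \ref{double}. Then $K_S=\pi^*L$ is ample and $\mu_\alpha\le0$.

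Over each zero of $\sigma$, choose a coordinate $x$ on $E$ in which $\sigma^3=x^3$. The derivative of $s$ in the $E'$-direction is nonzero there, so $(x,y)$ are coordinates on $S$, and $\pi^{-1}(E_0)$ is the cusp $y^2=x^3$. The normalization $\Sigma$ of $\pi^{-1}(E_0)$ is a double cover of $E$ with two ramification points $q_1,q_2$, so it has genus two. The map $g:\Sigma\to S$ is an immersion away from the $q_j$, and is $t\mapsto(t^2,t^3)$ near them. Hence $dg$ spans a line subbundle $N\cong T_\Sigma(q_1+q_2)$ of $g^*T_S$, of degree zero.

Suppose that $S$ has a K\"ahler metric with $H\le0$. For a local holomorphic frame $e$ of $N$, the curvature of $N$ is
\[
\Big(H(e)\,|g'|^2-\frac{|(\nabla_te)^\perp|^2}{|e|^2}\Big)\sqrt{-1}\,dt\wedge d\bar t.
\]
Its integral vanishes, so $\nabla_te$ is everywhere proportional to $e$. Near $q_1$, take $e=2\partial_x+3t\partial_y$. Since $g'(0)=0$, we have $\nabla_te=3\partial_y$ at $t=0$, a contradiction. So no such metric exists, and in particular $\mu_\alpha=0$.

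For $n>2$, take the product of $S$ with $n-2$ hyperbolic compact curves. The product class has $\mu\le0$, and a metric with $H\le0$ would restrict to one on $S$.
\end{proof}

\section{Remarks on what remains open}\label{sec.rem}

\begin{rem}
For $n\ge4$, we have no proof independent of \cite{OA1,OA2} that Definition \ref{defn} implies semi-ampleness. The proof of Proposition \ref{split} differentiates $A_t$ with the connection of one fixed metric, and we could not replace that metric by a degenerating sequence \eqref{seq}.
\end{rem}

\begin{rem}
A flat principal torus bundle over a manifold of almost nonpositive holomorphic sectional curvature has the same property, as local product metrics show. For non-projective $X$ we do not know whether the base $Y$ in Theorem \ref{main}(1) inherits the property from $X$. This is why Corollary \ref{cor}(2) is stated for projective manifolds. We also do not know whether Definition \ref{defn} implies that $\mu_\alpha\le0$ for some K\"ahler class $\alpha$.
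\end{rem}

\end{document}
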